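\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\s}{\mathbf s}
\newcommand{\rr}{\mathfrak r}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tE}{\widetilde{\mathcal E}}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Braid actions for all $m$ and $n$]{Braid actions on quantum toroidal $\gl_{m|n}$ for all $m$ and $n$}
\author{Claude}
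\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the toroidal braid group action and the Miki automorphism for the reduced quantum toroidal superalgebras of type $\gl_{m|n}$ whenever $m+n\ge2$. This includes $\gl_{2|1}$, $\gl_{n|n}$ and $\gl_{1|1}$. For $q$ not a root of unity, we find exactly the values of the second parameter for which the Miki automorphism exists.

The proof realizes the algebra of type $\gl_{m|n}$ as a subquotient of the algebra of type $\gl_{m+1|n}$, compatibly with these symmetries.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the symmetries of the quantum toroidal superalgebras $\E_\s$ of type $\gl_{m|n}$, where $\s$ is a parity sequence. Bezerra and Mukhin \cite{BM} constructed an action of the toroidal braid group on $\E_\bullet=\oplus_\s\E_\s$. From it they deduced that the $\E_\s$ are isomorphic and have a Miki automorphism. Their construction assumes that $m\ne n$, that $m+n\ge4$, and that the parameters $q,d$ are generic. We remove the first two assumptions and replace the third by a necessary and sufficient condition.

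The parameter $d$ enters the algebra only through $\kappa=d^{n-m}$. We take $\kappa$ as the basic parameter, so that the case $m=n$ also has two parameters, as for quiver quantum toroidal algebras \cite{GLY}, \cite{NW}. To treat all ranks and parameters together, we let $\E_\s$ be the reduced algebra in the sense of Negu\c t \cite{N}, whose halves embed in shuffle algebras, see Definition \ref{defE}. For generic parameters it is the algebra of \cite{BM}, see Corollary \ref{base} and, for $\gl_{2|1}$, Proposition \ref{21}. Presentations of reduced algebras are studied in \cite{N}, \cite{NT}.

Our main result is Theorem \ref{main}. Let $m+n\ge2$ and let $q$ not be a root of unity. Then the toroidal braid group acts on $\E_\bullet$ for every $\kappa$, except possibly for $m=n=\kappa=1$. The Miki automorphism exists if and only if
$$\text{neither }\ \kappa q^{m-n}\ \text{ nor }\ \kappa q^{n-m}\ \text{ is a root of unity.}$$
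For $m\neq n$ this says that $q_1=d/q$ and $q_3=1/(dq)$ are not roots of unity. When the Miki automorphism exists, the universal cover of $SL_2(\Z)$ acts on $\E_\s$, see Corollary \ref{B3}.

\medskip
The method of \cite{BM}, which goes back to Miki \cite{M1}, checks the relations inside quantum affine subalgebras using \cite{Y}. In small rank the relations wind around the Dynkin diagram and lie in no such subalgebra. We argue by descent instead. Grade the algebra $\tE$ of type $\gl_{m+1|n}$ by the weight of the added index, and form
$$B=\tE_0\Big/\sum_{k>0}\tE_{-k}\tE_k .$$
The Miki automorphism of $\tE$ preserves this grading, so it acts on $B$. The product of two adjacent currents becomes a single current in $B$, and in this way we obtain the generators of $\E_\s$. No Serre relation has to be checked for them. Indeed, we show that the existence of a Miki automorphism forces all such relations to hold, see Proposition \ref{rigid}.

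The new current is an algebraic form of the fused current of \cite{FJMM}, which lives in a completion. Quotients such as $B$ are the $B$-algebras of \cite{BLPW}, and a related subquotient of Drinfeld--Jimbo algebras, with its braid symmetries, appears in \cite{Li}. The Miki automorphism is due to \cite{M1}, \cite{M2} for $n=0$, and was extended to other even types in \cite{L1}, \cite{L2}. The modular action is modeled on \cite{C} and \cite{L2}. We know of no earlier construction for $\gl_{2|1}$ or for $m=n$.

For non-generic parameters our statements concern the reduced algebra. We do not claim that the usual Serre relations present it there.

\medskip
Section \ref{sec E} defines $\E_\s$ and describes its ideals. Section \ref{sec braid} recalls the result of \cite{BM} and proves the rigidity statement. The descent is carried out in Section \ref{sec red}, and the main theorem is proved in Section \ref{sec main}. Appendix \ref{app} compares the two definitions for $\gl_{2|1}$.

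\section{Quantum toroidal superalgebra $\E_\s$}\label{sec E}
\subsection{Parities and parameters}
Let $N=m+n\ge2$, $I=\{1,\dots,N-1\}$, $\hat I=\{0\}\cup I$. Throughout, $q,\kappa\in\C^\times$, $q$ is not a root of unity, $[k]=(q^k-q^{-k})/(q-q^{-1})$, and $[\ ,\ ]$ is the supercommutator.

A \emph{parity sequence} is an $N$-periodic sequence $\s=(s_i)_{i\in\Z}$ of signs with $m$ pluses per period. We write $\sigma_i\s$ for $\s$ with the entries $i,i+1$ (mod $N$) exchanged, and $(\tau\s)_i=s_{i-1}$. For $i,j\in\Z$ and $r\neq0$ set $|i|=(1-s_is_{i+1})/2$ and
\begin{gather*}
a_{ij}=(s_i+s_{i+1})\delta_{i,j}-s_i\delta_{i,j+1}-s_j\delta_{i+1,j},\\
b_{ij}(r)=\frac1r\sum_{k\in\Z}[ra_{i,j+kN}]\,\kappa^{-kr},\qquad
g_{ij}(x)=\prod_{k\in\Z}\frac{q^{a_{i,j+kN}}x-\kappa^{-k}}{x-q^{a_{i,j+kN}}\kappa^{-k}} .
\end{gather*}
Note that $g_{ij}(x)g_{ji}(1/x)=1$. We call $\kappa$ \emph{generic} if $q^a\kappa^b=1$ with $a,b\in\Z$ forces $a=b=0$. We call it \emph{non-degenerate} if neither of $\kappa q^{\pm(m-n)}$ is a root of unity.

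\begin{lem}\label{det}
The matrix $b(r)=(b_{ij}(r))_{i,j\in\hat I}$ is singular if and only if $\kappa^r=q^{\pm r(m-n)}$.
\end{lem}
\begin{proof}
Identify $\C^{\hat I}$ with the sequences satisfying $x_{i+N}=\kappa^{-r}x_i$. Then $rb(r)/[r]$ is the composition $x\mapsto y\mapsto y'$, where $y_i=s_i(q^{rs_i}x_i-x_{i-1})$ and $y_i'=y_i-q^{-rs_{i+1}}y_{i+1}$. The first map is singular iff $\kappa^r=q^{r(m-n)}$, and the second iff $\kappa^r=q^{r(n-m)}$.
\end{proof}

\subsection{Definition of $\E_\s$}
Let $\F_\s$ be the superalgebra with generators $X^\pm_{i,r}$ $(r\in\Z)$ of parity $|i|$ and even generators $H_{i,r}$ $(r\ne0)$, $K_i^{\pm1}$, $C^{\pm1}$, where $i\in\hat I$. Put
$$X_i^\pm(z)=\sum_rX^\pm_{i,r}z^{-r},\qquad K_i^\pm(z)=K_i^{\pm1}\exp\Bigl(\pm(q-q^{-1})\sum_{r>0}H_{i,\pm r}z^{\mp r}\Bigr),\qquad \delta(z)=\sum_rz^r .$$
The relations say that $C$ is central, that $K_i$ commutes with all $K_j$ and $H_{j,r}$, and that
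\begin{gather}
K_iX_j^\pm(z)K_i^{-1}=q^{\pm\sum_ka_{i,j+kN}}X_j^\pm(z),\notag\\
[H_{i,r},X_j^\pm(z)]=\pm b_{ij}(r)\,C^{-(r\pm|r|)/2}z^rX^\pm_j(z),\label{HX}\\
[H_{i,r},H_{j,l}]=\delta_{r+l,0}\,b_{ij}(r)\frac{C^r-C^{-r}}{q-q^{-1}},\label{HH}\\
[X_i^+(z),X_j^-(w)]=\frac{\delta_{ij}}{q-q^{-1}}\bigl(\delta(Cw/z)K_i^+(w)-\delta(Cz/w)K_i^-(z)\bigr).\label{EF}
\end{gather}
We extend the notation to $i\in\Z$ by
\begin{equation}\label{per}
X^\pm_{i+N}(z)=X^\pm_i(\kappa z),\qquad K^\pm_{i+N}(z)=K^\pm_i(\kappa z),
\end{equation}
and write $e_i=X^+_{i,0}$, $f_i=X^-_{i,0}$. Let $\Lambda=\C[K_i^{\pm1},C^{\pm1}]_{i\in\hat I}$. Its subalgebra $\cZ$ generated by $C^{\pm1}$ and $(K_0\cdots K_{N-1})^{\pm1}$ is central.

The algebra is graded by $\deg=(\deg_0,\dots,\deg_{N-1};\deg_\delta)$, where $\deg_iX^\pm_{j,r}=\pm\delta_{ij}$ and $\deg_\delta X^\pm_{j,r}=\deg_\delta H_{j,r}=r$. All other degrees of generators are zero. The first $N$ components, indexed modulo $N$, form the \emph{weight}, and their sum is the \emph{height}. For a degree $\beta$ put $K_\beta=C^{\beta_\delta}\prod_iK_i^{\beta_i}$. An isomorphism \emph{covers} an automorphism $w$ of $\Z^{N+1}$ if it sends degree $\beta$ to degree $w\beta$ and $K_\beta$ to $K_{w\beta}$.

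By the diamond lemma, $\F_\s=\F^-\otimes\F^0\otimes\F^+$. Here $\F^\pm$ is free on the $X^\pm_{i,r}$, and $\F^0$ is a free $\Lambda$-module on the ordered monomials in the $H_{i,r}$. Let $\varpi:\F_\s\to\F^0$ be the corresponding projection. It is a map of $\F^0$-bimodules, and it kills $yx$ whenever $x$ is homogeneous of positive height. There is an anti-automorphism $\Omega$ (without signs), commuting with $\varpi$, given by
$$X^\pm_{i,r}\mapsto X^\mp_{i,r},\qquad H_{i,r}\mapsto C^rH_{i,r},\qquad K_i\mapsto K_i,\qquad C\mapsto C^{-1}.$$

An element $x\in\F^-$ of weight $-\gamma$ is the constant term of a unique sum
$$\sum_{\mathbf i}p_{\mathbf i}(w_1,\dots,w_k)\,X^-_{i_1}(w_1)\cdots X^-_{i_k}(w_k)$$
over the words $\mathbf i$ of content $\gamma$, where the $p_{\mathbf i}$ are Laurent polynomials. For a word $\mathbf j$ of content $\gamma$, put $\mathbf j\pi=(j_{\pi(1)},\dots,j_{\pi(k)})$ and
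$$\Psi_{\mathbf j}(x)=\sum_{\pi\in\mathfrak S_k}p_{\mathbf j\pi}(u_{\pi(1)},\dots,u_{\pi(k)})\prod_{l>l',\ \pi^{-1}(l)<\pi^{-1}(l')}(-1)^{|j_l||j_{l'}|}\,g_{j_lj_{l'}}(u_l/u_{l'})^{-1}.$$
Up to a non-zero rational factor and the order of the variables, this does not depend on $\mathbf j$. It is the image of $x$ in the shuffle algebra. The kernels of the maps $\Psi_{\mathbf j}$ form a two-sided ideal $\rr^-\subset\F^-$. This ideal is stable under multiplication of the $p_{\mathbf i}$ by Laurent polynomials symmetric in the variables of each node. Set $\rr^+=\Omega(\rr^-)$.

\begin{dfn}\label{defE}
The \emph{(reduced) quantum toroidal superalgebra} $\E_\s$ is the quotient of $\F_\s$ by the ideal generated by $\rr^+$ and $\rr^-$.
\end{dfn}

Let $N\ge3$. On a set of consecutive nodes other than $\hat I$, the functions $g_{ij}$ are those of a quantum affine superalgebra. Hence the quadratic and Serre relations of that algebra lie in $\rr^\pm$, see \cite{T}. In particular, currents of the same sign at distinct non-adjacent nodes supercommute in $\E_\s$, we have $e_i^2=f_i^2=0$ for odd $i$, and for $j=i\pm1$,
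\begin{equation}\label{quad}
(z-q^{\pm a_{ij}}w)X_i^\pm(z)X_j^\pm(w)=(-1)^{|i||j|}(q^{\pm a_{ij}}z-w)X_j^\pm(w)X_i^\pm(z).
\end{equation}

Let also $m\ne n$ and $\kappa=d^{n-m}$. In the generators \cite[Section 4.3]{BM}, obtained by replacing $z$ with $d^{-s_1-\dots-s_i}z$ at the node $i$, the algebra of Bezerra and Mukhin is the quotient of $\F_\s$ by quadratic and Serre relations. We denote it by $\E^{BM}_\s$. For $N\geq4$ these relations lie in $\rr^\pm$ by the above.

\subsection{Ideals of $\E_\s$}
Let $\xi_j^\pm(u)$ be the homomorphism on $\F^-$ which multiplies $X_i^-(w)$ by the expansion of $g_{ji}(u/w)^{-1}$ in powers of $u^{\mp1}$. Define $\partial_j^\pm(u):\F^-\to\F^-((u^{\mp1}))$ by
\begin{equation}\label{Leib}
\partial_j^\pm(u)X^-_{i,r}=\delta_{ij}u^r,\qquad
\partial_j^\pm(u)(xy)=\partial_j^\pm(u)(x)\,\xi_j^\pm(u)(y)+(-1)^{|j||x|}x\,\partial_j^\pm(u)(y).
\end{equation}
Relations \eqref{HX} and \eqref{EF} give, for $x\in\F^-$,
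\begin{equation}\label{comm}
(q-q^{-1})[X_j^+(z),x]=\partial_j^+(z/C)(x)\,K_j^+(z/C)-\partial_j^-(Cz)(x)\,K_j^-(z).
\end{equation}
Up to a sign, $\Psi_{\mathbf j}(\partial^\pm_j(u)x)$ is the expansion of $\Psi_{(\mathbf j,j)}(x)$ in its last variable $u$. Therefore, for $x$ of non-zero weight and either choice of sign,
\begin{equation}\label{crit}
x\in\rr^-\iff\text{all coefficients of all }\partial_j^\pm(u)x\text{ lie in }\rr^-.
\end{equation}
Thus $[X^+_{j,r},\rr^-]\subset\rr^-\F^0$, and applying $\Omega$ gives the same for $\rr^+$. It follows that the ideal in Definition \ref{defE} equals $\rr^-\F_\s+\F_\s\rr^+$, and
$$\E_\s=\E^-\otimes\F^0\otimes\E^+,\qquad\E^\pm=\F^\pm/\rr^\pm .$$
In particular $\varpi$ is defined on $\E_\s$.

\begin{lem}\label{ideal}
For any $\kappa$, a two-sided ideal $J\subset\E_\s$ with $\varpi(J)=0$ is zero.
\end{lem}
\begin{proof}
We first show that for $0\ne y\in\E^-_{-\beta}\otimes\F^0$ there is $v\in\E^+_\beta$ with $\varpi(vy)\ne0$, where subscripts denote weights. Write $y=\sum_lx_lh_l$ with linearly independent $h_l\in\F^0$. By induction on the height it suffices, for $\beta\neq0$, to find $j,r$ with $\sum_l[X^+_{j,r},x_l]h_l\ne0$. By \eqref{crit}, for some $j$ we have
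$$\sum_l\partial_j^+(u)(x_l)h_l=\sum_{p\ge p_0}y_pu^{-p},\qquad y_{p_0}\ne0 .$$
For $r\gg0$ the last term of \eqref{comm} does not contribute, and the generator $H_{j,r-p_0}$ commutes with the $h_l$ and does not occur in them. Its coefficient in $\sum_l[X^+_{j,r},x_l]h_l$ is $C^ry_{p_0}K_j\ne0$. This proves the claim, and $\Omega$ gives the analogous claim for $\F^0\otimes\E^+$.

Let $0\neq x\in J$. Write $x=\sum x_{\beta\gamma}$ with $x_{\beta\gamma}\in\E^-_{-\beta}\F^0\E^+_\gamma$, and take $(\beta,\gamma)$ minimal with $x_{\beta\gamma}\ne0$. For $v\in\E^+_\beta$ and $v'\in\E^-_{-\gamma}$ we have $\varpi(vxv')=\varpi(vx_{\beta\gamma}v')$. By the two claims this is non-zero for some $v,v'$, a contradiction.
\end{proof}

\begin{lem}\label{heis}
If $\kappa$ is non-degenerate, every non-zero ideal of $\F^0$ has non-zero intersection with $\Lambda$.
\end{lem}
\begin{proof}
By Lemma \ref{det} and \eqref{HH}, the commutator with a suitable combination of the $H_{i,-r}$ acts on ordered monomials as $(C^r-C^{-r})\,\partial/\partial H_{j,r}$. Differentiate repeatedly.
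\end{proof}

\begin{lem}\label{centralizer}
Let $L\subset\hat I$ be such that $(b_{ij}(r))_{i,j\in L}$ is invertible for all $r\ne0$. Let $x\in\F_\s$ be a homogeneous element of non-zero weight in the subalgebra generated by $\Lambda$ and the $X^\pm_{i,r}$, $i\in L$. If an ideal $J$ contains $[H_{i,r},x]$ for all $i\in L$ and all $r>0$, then $x\in J$. The same holds with $r<0$.
\end{lem}
\begin{proof}
Choose $j$ with $\deg_jx\neq0$. Choose $P_r=\sum_{i\in L}c_iH_{i,r}$ with $\sum_ic_ib_{il}(r)=\delta_{jl}$ for $l\in L$. The operators $\ad P_r$ commute with each other by \eqref{HH}, and they preserve $J$.

The element $x$ is a $\Lambda$-linear combination of coefficients of products of currents. Suppose such a product contains $X_j^+(z_1),\dots,X_j^+(z_p)$ and $X_j^-(w_1),\dots,X_j^-(w_{p'})$. Then $p-p'=\deg_jx\ne0$. For $k>0$, the operators $\ad P_k$ and $\ad P_{-k}$ multiply the product by
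$$u_k=\sum_l(z_l/C)^k-\sum_lw_l^k,\qquad v_k=\sum_lz_l^{-k}-\sum_l(C/w_l)^{k}.$$
We claim that the $u_k$ generate the unit ideal of the ring $S=\C[C^{\pm1},u_k,v_k]_{k>0}$. If so, the product is killed by an operator $1-\sum_kQ_k\ad P_k$, where the $Q_k$ are polynomials in $C^{\pm1}$ and the $\ad P_r$. A finite composition of such operators kills $x$, and it sends $x$ to $x$ modulo $J$. Hence $x\in J$.

Suppose the claim fails. By Chevalley's theorem there is a valuation ring $O\supset S$ of the field $\C(C,z,w)$ whose maximal ideal $\mathfrak m$ contains all $u_k$. We have
\begin{align*}
\prod_l(1-w_lt)&=\prod_l(1-z_lt/C)\,\exp\sum_ku_kt^k/k,\\
\prod_l(1-Ct/w_l)&=\prod_l(1-t/z_l)\,\exp\sum_kv_kt^k/k .
\end{align*}
Both exponentials are units of $O[[t]]$. Scale each identity so that its two polynomials are primitive over $O$, and reduce modulo $\mathfrak m$. The first exponential reduces to $1$. Comparing degrees, equally many $z_l$ and $w_l$ lie outside $\mathfrak m$. Comparing orders at $t=0$ in the second identity, equally many lie in $\mathfrak m$. So $p=p'$, a contradiction. For $r<0$, exchange the roles of $u_k$ and $v_k$.
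\end{proof}

\subsection{Morphisms}
Let $\F_\bullet=\oplus_\s\F_\s$ and $\E_\bullet=\oplus_\s\E_\s$. The following maps fix $C$ and descend to $\E_\bullet$. The rotation $\tau:\F_\s\to\F_{\tau\s}$ is given by
$$X_i^\pm(z)\mapsto X_{i+1}^\pm(-z),\qquad K_i^\pm(z)\mapsto K_{i+1}^\pm(-z).$$
For $i\in\Z$, the automorphism $\X_i$ of $\F_\s$ fixes the currents at the nodes $j\not\equiv i$, and
$$\X_i:\quad X_i^\pm(z)\mapsto(-1)^iz^{\mp1}X_i^\pm(z),\qquad K_i^\pm(z)\mapsto C^{\mp1}K_i^\pm(z).$$
The $\X_i$ commute, and $\tau\X_i\tau^{-1}=\X_{i+1}$. Put $\Y_j=\X_j\X_{j-1}^{-1}$ for $1\le j\le N$.

Let $R=\Q(q)[\kappa^{\pm1}]\subset\C$. If $m=n=1$ and $\kappa\neq1$, we adjoin $(\kappa-1)^{-1}$ to $R$.

\begin{lem}\label{gen}
Let $(m,n,\kappa)\neq(1,1,1)$. Every generator of $\F_\bullet$ is a polynomial with coefficients in $R$ in the elements of either of the following sets.
\begin{enumerate}
\item The images of $e_1,f_1,K_1^{\pm1}$ under the group generated by $\tau$ and $\Y_1$.
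\item The $K_\beta$, the $X^\pm_{j,r}$ with $j\neq1$, and $e_1,\ f_1,\ \Y_2e_1,\ \Y_2f_1$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{EF} it suffices to obtain the $K_\beta$ and $X^\pm_{i,r}$. For (1), note that $\Y_1^{-r}e_1=(-1)^rX^+_{1,r}$, $\Y_1^rf_1=(-1)^rX^-_{1,r}$ and $\Y_1K_1=C^{-1}K_1$. For (2), we have $\Y_2e_1=-X^+_{1,1}$ and $\Y_2f_1=-X^-_{1,-1}$, so we obtain all $H_{j,\pm1}$. One of $b_{01}(\pm1)$, $b_{11}(\pm1)$ is a unit of $R$, and \eqref{HX} gives all $X^\pm_{1,r}$.
\end{proof}

\section{Toroidal braid group}\label{sec braid}
\subsection{Braid actions and Miki automorphisms}
The toroidal braid group $\widehat{\mathcal B}_N$ has generators $\tau$, $T_i$ $(i\in I)$ and $\Y_j$ $(1\le j\le N)$. The $T_i$ satisfy the braid relations of type $A_{N-1}$, the $\Y_j$ commute, and
\begin{gather*}
T_i\Y_j=\Y_jT_i\quad(j\ne i,i+1),\qquad T_i^{-1}\Y_iT_i^{-1}=\Y_{i+1},\qquad\tau\Y_i\tau^{-1}=\Y_{i+1}\quad(i\in I),\\
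\tau T_i\tau^{-1}=T_{i+1}\quad(i\le N-2),\qquad\tau^2T_{N-1}\tau^{-2}=T_1 .
\end{gather*}
We set $T_i=\tau^{i-1}T_1\tau^{1-i}$ for all $i\in\Z$, so that $T_{i+N}=T_i$. We will often use
\begin{equation}\label{inv}
T_i^{-1}=\Y_{i+1}T_i\Y_i^{-1},\qquad T_i\Y_{i+1}=\Y_iT_i^{-1}\qquad(i\in I).
\end{equation}

Let $\A_\bullet=\oplus_\s\F_\s/J_\s$ be a quotient by graded ideals to which $\tau^{\pm1}$ and the $\X_i^{\pm1}$ descend. Let $\A^\pm$ be the image of $\F^\pm$.

\begin{dfn}
A \emph{braid action} on $\A_\bullet$ is an action of $\widehat{\mathcal B}_N$ in which $\tau,\Y_j$ act as above, and the $T_i$ act by isomorphisms $\A_\s\to\A_{\sigma_i\s}$ with the following properties.
\begin{enumerate}
\item[(B1)] $T_i$ covers the map which replaces $\beta_i$ by $\beta_{i-1}+\beta_{i+1}-\beta_i$, and
$$T_ie_i=-s_if_iK_i,\qquad T_if_i=-s_{i+1}K_i^{-1}e_i .$$
\item[(B2)] If $N\ge3$, then $T_i$ fixes $X_j^\pm=X_j^\pm(z)$ for $j\not\equiv i,i\pm1$. For $j=i\pm1$, with $a=a_{ij}$ and $\epsilon=(-1)^{|i||j|}$ computed in the target,
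\begin{align*}
T_iX^+_{i-1}&=-aq^a(X^+_{i-1}e_i-\epsilon q^{-a}e_iX^+_{i-1}),&T_iX^+_{i+1}&=a(e_iX^+_{i+1}-\epsilon q^aX^+_{i+1}e_i),\\
T_iX^-_{i-1}&=q^{-a}(f_iX^-_{i-1}-\epsilon q^aX^-_{i-1}f_i),&T_iX^-_{i+1}&=-(X^-_{i+1}f_i-\epsilon q^{-a}f_iX^-_{i+1}).
\end{align*}
\item[(B3)] If $N=2$, then $T_1X_0^\pm(z)$ is a finite $R$-linear combination of series $z^lvX_0^\pm(z)v'$, where $v,v'$ are monomials in the $X^\pm_{1,r}$.
\end{enumerate}
A \emph{Miki automorphism} is then a family of automorphisms $\psi$ of the superalgebras $\A_\s$ which fix $e_i,f_i$ $(i\in I)$, cover the map
$$\omega:\quad\beta_i\mapsto\beta_i-\beta_0+\beta_\delta\quad(i\in\hat I),\qquad\beta_\delta\mapsto-\beta_0,$$
and satisfy
\begin{equation}\label{Phi}
\psi T_i\psi^{-1}=T_i\quad(i\in I),\qquad\psi\Y_1\psi^{-1}=\tau T_{N-1}\cdots T_1,\qquad\psi\tau\psi^{-1}=\Y_1^{-1}T_1\cdots T_{N-1}.
\end{equation}
\end{dfn}

It suffices to check (B1) and (B2) for $i=1$. By (B1) and \eqref{inv},
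\begin{equation}\label{node}
T_1\text{ sends each of }e_1,\ f_1,\ \Y_2e_1,\ \Y_2f_1\text{ to a monomial }\pm C^kK_1^{\pm1}X^\pm_{1,r}.
\end{equation}
By Lemma \ref{gen}(1), a Miki automorphism is unique. It sends $C$ to $K_0\cdots K_{N-1}$, and $K_0\cdots K_{N-1}$ to $C^{-1}$.

The starting point of our descent is the following result.

\begin{thm}[{\cite[Lemma 3.5, Theorems 5.1, 5.9, Propositions 5.8, 5.11, 5.12]{BM}}]\label{BMthm}
Let $m\ne n$, $N\ge4$, and let $\kappa=d^{n-m}$ be generic. Then $\E^{BM}_\bullet$ has a braid action and a Miki automorphism. \qed
\end{thm}

\subsection{Rigidity}
In this subsection $\kappa$ is non-degenerate, and $\A_\bullet$ has a braid action and a Miki automorphism $\psi$.

\begin{lem}\label{pos}
For $j\in\hat I$ and $r>0$ we have $\psi(H_{j,\pm r})\in\cZ\A^\pm$.
\end{lem}
\begin{proof}
The subalgebra $D=\psi^{-1}(\cZ\A^+)$ contains $\cZ$. We claim that it contains $X^+_{j,k}$ and $K_j^{-1}X^-_{j,1-k}$, where $k=0$ for $j\in I$ and $k=1$ for $j=0$. We write $\sim$ for equality up to a unit of $\cZ$. By \eqref{Phi},
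$$\psi\Y_j\psi^{-1}=T_{j-1}^{-1}\cdots T_1^{-1}\tau T_{N-1}\cdots T_j ,$$
and by (B1), $T_j(K_j^{-1}f_j)=\pm e_j$. For $j\in I$ we have $\psi(e_j)=e_j$ and
$$\psi(K_j^{-1}X^-_{j,1})\sim\psi\Y_j(K_j^{-1}f_j)\sim T_{j-1}^{-1}\cdots T_1^{-1}\tau T_{N-1}\cdots T_{j+1}(e_j).$$
For $j=0$, using $T_{N-1}^{-1}\cdots T_1^{-1}\Y_1=\Y_NT_{N-1}\cdots T_1$, we get
\begin{gather*}
\psi(X^+_{0,1})\sim\psi\tau\Y_N(e_{N-1})=\Y_1^{-1}\tau(e_{N-1}),\\
\psi(K_0^{-1}f_0)=\psi\tau^{-1}(K_1^{-1}f_1)\sim\Y_NT_{N-1}\cdots T_2(e_1).
\end{gather*}
On the right-hand sides, each $T_l^{\pm1}$ is applied to an element of $\A^+$ which does not involve the node $l$. By (B2) and \eqref{inv}, the result stays in $\A^+$. For $N=2$ no $T_l$ occurs. The claim follows.

Now \eqref{EF} gives $H_{j,1}\in D$ for all $j$. Since $b(1)$ has no zero column, \eqref{HX} gives $X^+_{j,l}\in D$ for $l\ge k$. Using \eqref{EF} again, $H_{j,r}\in D$ for all $r>0$.

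For the lower sign, repeat the argument with $X^-_{j,-k}$ and $X^+_{j,k-1}K_j$, using $T_j(e_jK_j)=\pm f_j$.
\end{proof}

\begin{prop}\label{rigid}
If $\varpi(J_\s)\cap\Lambda=0$ for all $\s$, then $\A_\bullet=\E_\bullet$.
\end{prop}
\begin{proof}
The set $\varpi(J_\s)$ is an ideal of $\F^0$, so it is zero by Lemma \ref{heis}. By Lemma \ref{ideal}, the image of $J_\s$ in $\E_\s$ is zero. It remains to show that $\rr^\pm\subset J_\s$.

Suppose that $x\in\rr^-$ is homogeneous and non-zero in $\A_\s$, with height as close to zero as possible. By \eqref{comm} and \eqref{crit}, $x$ supercommutes with $\A^+$ in $\A_\s$. Applying $\X_j$ with $\deg_jx\neq0$ if necessary, we may assume that $\deg_\delta x\ne0$. Then
$$\deg_0\psi^{-1}(x)=-\deg_\delta x\ne0 .$$
By Lemma \ref{pos}, $\psi^{-1}(x)$ commutes with all $H_{j,r}$, $r>0$. Lemma \ref{centralizer} with $L=\hat I$ gives $\psi^{-1}(x)=0$, a contradiction. The argument for $\rr^+$ is the same, with $r<0$.
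\end{proof}

Combining this with Theorem \ref{BMthm}, we recover the following known fact, cf.\ \cite{N}, \cite{NT}.

\begin{cor}\label{base}
If $m\ne n$, $N\ge4$ and $\kappa$ is generic, then $\E_\s^{BM}=\E_\s$. \qed
\end{cor}

\section{Reduction of the rank}\label{sec red}
In this section $N\ge2$ and $\kappa$ is generic. Let $\tE_\bullet$ be the reduced algebra of type $\gl_{m+1|n}$ with parameters $q$ and $\kappa/q$. We assume that it has a braid action and a Miki automorphism.

Generators and morphisms without bars refer to $\tE_\bullet$, whose nodes are taken modulo $N+1\geq3$. To a parity sequence $\s$ of type $(m|n)$ we attach $\tilde\s=(s_1,\dots,s_N,1)$.

\subsection{The algebra $B_\s$}
Grade $\tE=\tE_{\tilde\s}$ by $\theta=\deg_N-\deg_0$, and set
$$B_\s=\tE_0\Big/\sum_{k>0}\tE_{-k}\tE_k,\qquad B_\bullet=\oplus_\s B_\s .$$
The operator $T_i$ exchanges $\deg_{i-1}-\deg_i$ and $\deg_i-\deg_{i+1}$. Hence $T_1,\dots,T_{N-1}$, the $\X_i$, $\psi$, and
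$$\rho=\tau T_N=T_{N+1}\tau$$
preserve $\theta$ and the last entry of $\tilde\s$. So they act on $B_\bullet$, and $\rho$ maps $B_\s$ to $B_{\tau\s}$. We identify the degrees of $\F_\s$ with the degrees of $\tE$ on which $\theta=0$, by putting $\beta_N=\beta_0$. On these degrees $\rho$ acts by rotation.

The currents $X_N^+$ and $X^-_{N+1}$ have $\theta=1$. Thus $X^+_{N+1}X^+_N$ and $X^-_NX^-_{N+1}$ vanish in $B_\s$. Since $a_{N,N+1}=-1$, relation \eqref{quad} gives in $B_\s$
\begin{equation}\label{fuse}
(w-qz)X_N^+(z)X_{N+1}^+(w)=0,\qquad(w-qz)X^-_{N+1}(w)X^-_N(z)=0 .
\end{equation}
For $i\in\Z$ define currents in $B_\bullet$ by
$$\bar X_i^\pm(z)=\rho^{i-1}X_1^\pm((-1)^{i-1}z),\qquad\bar K_i^\pm(z)=\rho^{i-1}K_1^\pm((-1)^{i-1}z).$$
For $1\le i\le N-1$ they coincide with $X_i^\pm(z)$ and $K_i^\pm(z)$, by (B2).

\begin{lem}\label{cur}
In $B_\s$ we have $\bar X_N^\pm(z)=\bar X_0^\pm(\kappa z)$ and
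\begin{align*}
\bar X_0^+(w)&=q^{-1}e_NX_0^+(w),&\bar X_0^-(w)&=qX_0^-(w)f_N,\\
\bar X_N^+(z)&=q^{-1}X_N^+(z)e_0,&\bar X_N^-(z)&=qf_0X_N^-(z).
\end{align*}
\end{lem}
\begin{proof}
We have $\bar X_N^\pm(z)=T_{N+1}X_N^\pm(z)$, so the second line is (B2) with $a=-1$. Next, by \eqref{inv},
$$\bar X_0^\pm(w)=T_N^{-1}X_0^\pm(w)=\Y_{N+1}T_NX_0^\pm(w).$$
By (B2), $T_NX_0^+(w)=-e_NX_0^+(w)$ and $T_NX_0^-(w)=-X_0^-(w)f_N$ in $B_\s$. The map $\Y_{N+1}$ multiplies the two products of currents in \eqref{fuse} by $-z/w=-q^{-1}$ and $-w/z=-q$, respectively. This gives the first line.

Finally, \eqref{fuse} gives $X_N^+(z)e_0=e_NX^+_{N+1}(qz)=e_NX_0^+(\kappa z)$, and likewise for $X^-$.
\end{proof}

\begin{lem}\label{hom}
The barred currents and $C$ define a graded homomorphism $\F_\s\to B_\s$. It intertwines $\tau$ with $\rho$, and $\X_j$ with $\X_j$ for $0\le j\le N$.
\end{lem}
\begin{proof}
Relation \eqref{EF} with $i=j$ holds at every node, since it is the image of the relation at the node $1$ under a power of $\rho$. Together with $\bar K_i$, it determines $\bar K_i^\pm(z)$. As $\bar K_0=\bar K_N=K_NK_0$, Lemma \ref{cur} implies \eqref{per}.

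Using $\rho$ again, it suffices to check the relations with $i=1$ and $j\in\hat I$. For $j\ne0$ they are relations of $\tE$. Let $j=0$. Since $1\not\equiv0,N$, we have $[X_1^\pm(z),\bar X_0^\mp(w)]=0$. The relations with $K_1$ follow from the weights. By \eqref{fuse}, $X^+_{N,r}X_0^+(w)=(w/\kappa)^re_NX_0^+(w)$, and similarly for $X^-$. Hence \eqref{HX} holds for $H_{1,r}$ and $\bar X_0^\pm(w)$ with the coefficient
$$\bigl([ra_{10}]+\delta_{N,2}[ra_{12}]\kappa^{-r}\bigr)/r ,$$
which is $b_{10}(r)$ for $\F_\s$. Commuting $H_{1,r}$ with \eqref{EF} at the node $0$, we obtain $[H_{1,r},\bar K_0^\pm(z)]$, and hence \eqref{HH}.

The statement about $\X_j$ follows from the formulas in Lemma \ref{cur}.
\end{proof}

Let $\A_\s=\F_\s/J_\s\subset B_\s$ be the image of this homomorphism.

\subsection{Symmetries of the image}
\begin{lem}
The operators $\rho$, $T_1,\dots,T_{N-1}$, $\Y_1,\dots,\Y_N$ define a braid action on $\A_\bullet$.
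\end{lem}
\begin{proof}
The relations among the $T_i$ and $\Y_j$ are inherited from $\widehat{\mathcal B}_{N+1}$. The relation $\rho\Y_i\rho^{-1}=\Y_{i+1}$ holds on $\A_\bullet$ by Lemma \ref{hom}. For $i\le N-2$ we have $\rho T_i\rho^{-1}=T_{i+1}$, since $T_N$ commutes with $T_i$. Also,
$$\rho T_{N-1}\rho^{-1}=T_0T_NT_0^{-1}=T_N^{-1}T_0T_N=\rho^{-1}T_1\rho .$$
Property (B1) for $T_1$ is inherited, and so is (B2) for $j\neq0$. It remains to compute $T_1\bar X_0^\pm$.

Let $N\ge3$. Then $T_1$ fixes $e_N$ and $f_N$, which supercommute with $e_1$ and $f_1$. Multiplying the formulas for $T_1X_0^+$ and $T_1X_0^-$ by $e_N$ on the left and by $f_N$ on the right, respectively, we obtain (B2) for $\bar X_0^\pm$.

Let $N=2$. Put $G=X_2^+(z)X_0^+(w)$, so that $G=q\,\delta(\kappa z/w)\bar X_0^+(w)$ in $B_\bullet$.

Suppose the node $1$ is even, and put $D(y)=e_1y-K_1yK_1^{-1}e_1$. For $j=0,2$ we have $T_1X_j^+=\pm DX_j^+$ by (B2), and $D^2X_j^+=0$ is a cubic Serre relation. The Leibniz rule gives $D^2G=[2]\,DX_2^+(z)\,DX_0^+(w)$. Thus $T_1G=\pm D^2G/[2]$, which proves (B3).

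Suppose the node $1$ is odd. Since $e_1^2=0$, (B2) shows that $T_1G$ is a linear combination of $e_1Ge_1$, $e_1M$ and $Me_1$, where $M=X_2^+(z)e_1X_0^+(w)$. By \eqref{quad}, with the parities of the target,
\begin{align*}
(y-q^{s_2}z)\,X_2^+(z)X_1^+(y)X_0^+(w)&\quad\text{is a polynomial multiple of }X_1^+(y)G,\\
(y-q^{-s_1}w)\,X_2^+(z)X_1^+(y)X_0^+(w)&\quad\text{is a polynomial multiple of }GX_1^+(y).
\end{align*}
Since $s_2=-s_1$, subtracting shows that $(w-z)M$ is a combination of the $X^+_{1,r}G$ and $GX^+_{1,r}$ with coefficients polynomial in $z,w$. On the other hand, $(w-\kappa z)T_1G=0$ in $B_\bullet$. Hence $(w-z)T_1G=(1-\kappa^{-1})\,w\,T_1G$, and (B3) follows.

In both cases the same argument applies to $X_0^-(w)X_2^-(z)$, with $e_1,K_1$ replaced by $f_1,K_1^{-1}$.

By Lemma \ref{gen}(2) and \eqref{node}, $T_1$ preserves $\A_\bullet$. So does $T_1^{-1}$, by \eqref{inv}, and so do the other $T_i$, which are conjugates of $T_1$ by powers of $\rho$.
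\end{proof}

\begin{lem}
The operator $\bar\psi=\psi\Y_{N+1}^{-1}$ restricts to a Miki automorphism of $\A_\bullet$.
\end{lem}
\begin{proof}
The map $\Y_{N+1}$ commutes with $\Y_1$ and $T_1,\dots,T_{N-1}$, fixes $e_i,f_i$ for $i\le N-1$, and acts trivially on the degrees with $\theta=0$. By \eqref{inv},
$$\Y_{N+1}^{-1}\rho\Y_{N+1}=\tau\Y_N^{-1}T_N\Y_{N+1}=\tau T_N^{-1}.$$
So \eqref{Phi} for $\tE_\bullet$ gives, on $B_\bullet$,
$$\bar\psi T_i\bar\psi^{-1}=T_i,\qquad\bar\psi\Y_1\bar\psi^{-1}=\rho T_{N-1}\cdots T_1,\qquad\bar\psi\rho\bar\psi^{-1}=\Y_1^{-1}T_1\cdots T_{N-1}.$$
Thus $\bar\psi$ normalizes the group generated by $\rho,\Y_1,T_1,\dots,T_{N-1}$. This group preserves $\A_\bullet$, and by Lemma \ref{gen}(1) its orbit of $e_1,f_1,K_1^{\pm1}$ generates $\A_\bullet$. Since $\bar\psi$ fixes these elements, $\bar\psi(\A_\bullet)=\A_\bullet$.
\end{proof}

\subsection{Identification of the image}
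\begin{prop}\label{descent}
We have $\A_\bullet=\E_\bullet$. In particular, $\E_\s$ embeds in $B_\s$, and $\E_\bullet$ has a braid action and a Miki automorphism.
\end{prop}
\begin{proof}
By Proposition \ref{rigid}, it suffices to show that any $\lambda\in\varpi(J_\s)\cap\Lambda$ is zero. Since $J_\s$ is graded, it contains an element $\lambda+\sum_ly_lx_l$ in which the $x_l\in\F^+$ are homogeneous of positive height.

Let $\tilde\lambda\in\tE$ be obtained from $\lambda$ by substituting $K_NK_0$ for $K_0$. By the definition of $B_\s$, we have a finite expression $\tilde\lambda=\sum_ly_l'x_l'$ in $\tE$. Here each $x_l'$ is homogeneous, and either $\theta(x'_l)>0$, or $\theta(x_l')=0$ and $x_l'$ has positive height.

The map $\Y_{N+1}$ adds $\theta$ to $\deg_\delta$. Hence the automorphism $t=\psi\Y_{N+1}\psi^{-1}$ of $\tE$ covers
$$\beta\mapsto\beta+\theta(\beta)(1,\dots,1;0).$$
It fixes $\tilde\lambda$, and for large $k$ all the elements $t^k(x_l')$ have positive height. Therefore $\tilde\lambda=\varpi(t^k\tilde\lambda)=0$, and so $\lambda=0$.
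\end{proof}

\section{Braid action and Miki automorphism of $\E_\s$}\label{sec main}
\subsection{The main theorem}
\begin{thm}\label{main}
Let $m+n\ge2$, let $q$ not be a root of unity, and let $\kappa\in\C^\times$.
\begin{enumerate}
\item If $(m,n,\kappa)\ne(1,1,1)$, then $\E_\bullet$ has a braid action.
\item If neither of $\kappa q^{\pm(m-n)}$ is a root of unity, then $\E_\bullet$ has a Miki automorphism.
\item If one of $\kappa q^{\pm(m-n)}$ is a root of unity, then no automorphism of $\E_\s$ covers $\omega$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix $n$. For generic $\kappa$ and large $m$, parts (1) and (2) hold by Theorem \ref{BMthm} and Corollary \ref{base}. If $\kappa$ is generic, so is $\kappa/q$. By Proposition \ref{descent} and descending induction on $m$, they hold for generic $\kappa$ whenever $m+n\ge2$.

\smallskip
We now specialize the parameter to a given value $\kappa_0$ with $(m,n,\kappa_0)\ne(1,1,1)$. Take $\kappa$ transcendental over $\Q(q)$. The $R$-span $\F_R$ of the ordered monomials is a subalgebra of $\F_\bullet$. Let $\E_R$ be its image in $\E_\bullet$. The maps $\tau^{\pm1}$ and $\X_i^{\pm1}$ preserve $\E_R$. So do the $T_i^{\pm1}$, by Lemma \ref{gen}(2), (B2), (B3), \eqref{node} and \eqref{inv}. So does $\psi^{\pm1}$, by Lemma \ref{gen}(1) and \eqref{Phi}.

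Extend scalars along the $\Q(q)$-algebra map $R\to\C$, $\kappa\mapsto\kappa_0$. We obtain a quotient $\A_\bullet=\E_R\otimes_R\C$ of the algebra $\F_\bullet$ with parameter $\kappa_0$, with a braid action and a Miki automorphism. Its ideal $J$ is spanned by the specializations of the elements of $\ker(\F_R\to\E_R)$, so $\varpi(J)=0$. From now on all algebras have the parameter $\kappa_0$.

\smallskip
If $\kappa_0$ is non-degenerate, then $\A_\bullet=\E_\bullet$ by Proposition \ref{rigid}. This proves (2).

\smallskip
In general, Lemma \ref{ideal} shows that $\E_\bullet=\A_\bullet/\mathcal R$, where $\mathcal R=\rr^-\A_\bullet+\A_\bullet\rr^+$. The part of $\rr^\pm$ involving only the node $1$ is defined over $\Q(q)$ and does not depend on $\kappa$. So it vanishes in $\A_\bullet$. Grade $\A=\A_\bullet$ by $\sum_{j\neq1}\deg_j$, a grading preserved by $T_1$. The degree zero part of $\mathcal R$ then lies in $\sum_{k>0}\A_{-k}\A_k$. This subspace is stable under $T_1^{\pm1}$ and is killed by $\varpi$. Hence $\varpi(T_1^{\pm1}\mathcal R)=0$, and $T_1^{\pm1}\mathcal R\subset\mathcal R$ by Lemma \ref{ideal}. Thus the braid action descends to $\E_\bullet$, which proves (1).

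\smallskip
For (3), Lemma \ref{det} shows that $b(r)$ is singular for some $r>0$. Then some non-zero combination of the $H_{i,r}$ is central in $\E_\s$. An automorphism covering $\omega$ would send it to a non-zero central element $x$ of weight $(r,\dots,r)$. The two-sided ideal $\E_\s x$ is killed by $\varpi$, contrary to Lemma \ref{ideal}.
\end{proof}

\begin{cor}
For all $m+n\ge2$ and all $\kappa$, the superalgebras $\E_\s$ of type $\gl_{m|n}$ are isomorphic to each other.
\end{cor}
\begin{proof}
Use the maps $T_i$, or $\tau$ if $m=n=1$.
\end{proof}

\begin{rem}
The value $\kappa=1$ is degenerate for $m=n$. For $m=n\geq2$, the proof shows that the Miki automorphism still exists at this value on the algebra $\A_\bullet$, of which $\E_\bullet$ is a proper quotient. The shuffle algebra at this value is the subject of a conjecture in \cite[Section 1.3]{NT}.
\end{rem}

\subsection{Vertical and horizontal subalgebras}
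Assume from now on that $\kappa$ is non-degenerate. Let $\E^{ver}_\s$ be generated by $C^{\pm1}$ and the currents at the nodes of $I$. Let $\E_\s^{hor}$ be generated by $e_i,f_i,K_i^{\pm1}$, $i\in\hat I$.

\begin{cor}\label{vh}
For $N\geq3$ we have $\psi(\E_\s^{ver})=\E_\s^{hor}$ and $\psi(\E_\s^{hor})=\E_\s^{ver}$.
\end{cor}
\begin{proof}
Let $i\in I$. The algebra $\E^{ver}_\s$ is generated by $e_i,f_i,K_i^{\pm1},C^{\pm1}$ and the currents at the other nodes of $I$. So $\E_\bullet^{ver}$ is stable under $T_i$, and under $T_i^{-1}$ by \eqref{inv}. Also $T_i(\E_\bullet^{hor})=\E_\bullet^{hor}$, since for $j=i\pm1$ the commutators $[T_ie_j,f_i]$ and $[T_if_j,e_i]$ are non-zero multiples of $e_jK_i^{-1}$ and $K_if_j$.

Hence the two algebras are generated by the orbits of $e_i,f_i,K_i^{\pm1}$ $(i\in I)$ under the groups $\langle T_i,\Y_1\rangle_{i\in I}$ and $\langle T_i,\tau\rangle_{i\in I}$, respectively. By \eqref{Phi}, conjugation by $\psi$ exchanges these groups.
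\end{proof}

For $N=2$, the same argument shows that $\psi$ exchanges the subalgebras generated by these two orbits.

\subsection{Modular group}
The universal cover of $SL_2(\Z)$ is the braid group on three strands.

\begin{cor}\label{B3}
For $N\geq2$, the automorphisms $\chi=\X_0$ and $\chi'=\psi\X_0\psi^{-1}$ of $\E_\s$ satisfy $\chi\chi'\chi=\chi'\chi\chi'$. The resulting action of the universal cover of $SL_2(\Z)$ induces the standard action on $(\deg_0,\deg_\delta)$.
\end{cor}
\begin{proof}
The map $\chi$ commutes with $T_i$ for $i\in I$. This is seen on the generators of Lemma \ref{gen}(2), rotated to the node $i$, using (B1)--(B3) and \eqref{node}. So $\chi$ and $\chi'$ commute with these $T_i$ and fix $e_1,f_1,K_1$.

Put $Y=\Y_1$ and $Z=\tau T_{N-1}\cdots T_1$. Since $\chi\tau\chi^{-1}=Y^{-1}\tau$, conjugation by $\chi$ sends $(Y,Z)$ to $(Y,Y^{-1}Z)$. By \eqref{Phi}, conjugation by $\chi'$ sends $(Y,Z)$ to $(YZ,Z)$. Both triple products then send $(Y,Z)$ to $(Z,Z^{-1}Y^{-1}Z)$, so they coincide by Lemma \ref{gen}(1).

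On $(\deg_0,\deg_\delta)=(a,b)$, the maps $\chi$ and $\chi'$ act by $(a,b-a)$ and $(a+b,b)$.
\end{proof}

\appendix
\section{The Serre relations for $\gl_{2|1}$}\label{app}
For $mn=2$, the algebra $\E_\s^{BM}$ has quintic Serre relations in place of quartic ones. We check that it is nevertheless the reduced algebra, so that Theorem \ref{main} applies to it. The sections above do not use this appendix.

\begin{prop}\label{21}
If $mn=2$ and $q,d$ are algebraically independent over $\Q$, then $\E_\s^{BM}=\E_\s$.
\end{prop}
\begin{proof}
Using rotations and the change $(\s,q)\mapsto(-\s,q^{-1})$, we may assume $\s=(1,1,-1)$. We label the nodes by $1,2,3$, so that $1$ is even and $2,3$ are odd. The assignment
$$X^+_{i,r}\mapsto X^-_{i,-r},\quad X^-_{i,r}\mapsto(-1)^{|i|}X^+_{i,-r},\quad H_{i,r}\mapsto-H_{i,-r},\quad K_\beta\mapsto K_\beta^{-1}$$
inverts $\kappa$ and exchanges the two halves of both sets of relations. So it suffices to treat $\rr^-$.

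Put $D_i(y)=f_iy-(-1)^{|i||y|}K_iyK_i^{-1}f_i$ and
$$W=(D_2D_3D_2D_3-D_3D_2D_3D_2)f_1 .$$
The relations of $\E^{BM}_\s=\F_\s/J$ among the $X_i^-$ are the quadratic ones, the cubic Serre relations at the node $1$, and the multiples of $W$ by symmetric Laurent polynomials. Let $\partial^\pm_{j,p}$ be the coefficient of $u^{-p}$ in $\partial_j^\pm(u)$.

\smallskip
We first show that $W\in\rr^-$. By \eqref{Leib}, each of the two terms of $W$ is sent
\begin{itemize}
\item to zero by $\partial^+_{2,0}$, $\partial^+_{3,0}$ and $\partial^-_{1,0}$;
\item to $(q-q^{-1})D_2D_3D_2f_1$ by $\partial^-_{3,0}$, and to $(q-q^{-1})D_3D_2D_3f_1$ by $\partial^-_{2,0}$;
\item to $(1-q^2)^2(f_2f_3f_2f_3+f_3f_2f_3f_2)$ by $\partial^+_{1,0}$, modulo $f_2^2$ and $f_3^2$.
\end{itemize}
So by \eqref{comm}, $W$ commutes with all $e_i$ in $\E_\s$. Let $j=1,2$ and $r>0$. By Lemma \ref{pos} and Corollary \ref{vh}, $\psi(H_{j,r})$ lies in $\cZ\E^+\cap\E_\s^{hor}$. By the triangular decomposition it is a polynomial in the $e_i$ over $\cZ$. Hence $\psi^{-1}(W)\in\E_\s^{ver}$ commutes with these $H_{j,r}$. It has $\deg_1=1$, so Lemma \ref{centralizer} with $L=\{1,2\}$ gives $W=0$ in $\E_\s$.

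\smallskip
For the converse we use the main theorem of \cite{N} and the footnote to it, see also \cite[Section 1.3]{NT}. It states that $\rr^-$ is generated by the quadratic relations together with one element for each face of the quiver and each value of $\deg_\delta$. Here the faces are two triangles, which give the cubic Serre relations, and two squares. The squares have content $(1,2,1)$ and $(1,1,2)$ in the nodes $1,2,3$. In particular, for these contents and fixed $\deg_\delta$, the space $\rr^-$ has dimension at most one modulo the quadratic relations.

The reflection exchanging the nodes $2,3$ inverts $\kappa$ and changes the sign of $W$, and $\X_1$ shifts $\deg_\delta$. So it suffices to find one element of $J\cap\rr^-$ of content $(1,2,1)$ which is non-zero modulo the quadratic relations. We take $\partial^+_{3,1}W$. It lies in $\rr^-$ by \eqref{crit}. It lies in $J$ because $(q-q^{-1})[X^+_{3,1},W]=C\,\partial^+_{3,1}(W)K_3$.

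Let $\F^-$ act on a space with basis $v_1,\dots,v_4$ by
\begin{align*}
X_1^-(z)v_1&=\delta(z)v_2,&X_2^-(z)v_2&=\delta(z/q)v_3,\\
X_3^-(z)v_3&=\delta(z)v_4,&X_2^-(z)v_4&=\delta(qz)v_1,
\end{align*}
and by zero otherwise. Both sides of each quadratic relation act by zero. Among the words of content $(1,2,1)$, only $2321$ acts non-trivially on $v_1$. The terms of $W$ from which this word arises by deleting a letter $3$ are
$$f_2f_3f_2f_3f_1-f_3f_2f_3f_2f_1-[2]f_2f_3f_2f_1f_3 .$$
Therefore
\begin{align*}
\partial_3^+(u)(W)\,v_1&=\Bigl([2]-\frac1{g_{31}(u)}-\frac1{g_{31}(u)\,g_{32}(u/q)\,g_{32}(qu)}\Bigr)v_1\\
&=\frac{[2](q^2-1)(\kappa-q)\,u}{(q^2u-1)(\kappa u-q)}\,v_1 .
\end{align*}
The coefficient of $u^{-1}$ is non-zero, as required.
\end{proof}

\begin{thebibliography}{FJMM}
\bibitem[BM]{BM} L. Bezerra and E. Mukhin, \emph{Braid actions on quantum toroidal superalgebras}, J. Algebra 585 (2021), 338--369; arXiv:1912.08729.
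\bibitem[BLPW]{BLPW} T. Braden, A. Licata, N. Proudfoot and B. Webster, \emph{Quantizations of conical symplectic resolutions II: category $\mathcal O$ and symplectic duality}, Ast\'erisque 384 (2016).
\bibitem[C]{C} I. Cherednik, \emph{Double affine Hecke algebras}, LMS Lecture Note Series 319, Cambridge University Press, 2005.
\bibitem[FJMM]{FJMM} B. Feigin, M. Jimbo, T. Miwa and E. Mukhin, \emph{Branching rules for quantum toroidal $\gl_n$}, Adv. Math. 300 (2016), 229--274.
\bibitem[GLY]{GLY} D. Galakhov, W. Li and M. Yamazaki, \emph{Toroidal and elliptic quiver BPS algebras and beyond}, JHEP 02 (2022), 024.
\bibitem[L1]{L1} D. Laurie, \emph{Automorphisms of quantum toroidal algebras from an action of the extended double affine braid group}, arXiv:2304.06773.
\bibitem[L2]{L2} D. Laurie, \emph{Tensor products, $q$-characters and $R$-matrices for quantum toroidal algebras}, arXiv:2503.08839.
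\bibitem[Li]{Li} Y. Li, \emph{Quantum groups and edge contractions}, arXiv:2308.16306.
\bibitem[M1]{M1} K. Miki, \emph{Toroidal braid group action and an automorphism of toroidal algebra $U_q(\mathfrak{sl}_{n+1,tor})$ $(n\ge2)$}, Lett. Math. Phys. 47 (1999), 365--378.
\bibitem[M2]{M2} K. Miki, \emph{Quantum toroidal algebra $U_q(\mathfrak{sl}_{2,tor})$ and $R$ matrices}, J. Math. Phys. 42 (2001), 2293--2308.
\bibitem[N]{N} A. Negu\c t, \emph{Reduced quiver quantum toroidal algebras}, arXiv:2301.00703.
\bibitem[NT]{NT} A. Negu\c t and A. Tsymbaliuk, \emph{Scary wheels (and super shrubs)}, arXiv:2609.00726.
\bibitem[NW]{NW} G. Noshita and A. Watanabe, \emph{A note on quiver quantum toroidal algebra}, JHEP 05 (2022), 011.
\bibitem[T]{T} A. Tsymbaliuk, \emph{Shuffle algebra realizations of type $A$ super Yangians and quantum affine superalgebras for all Cartan data}, Lett. Math. Phys. 110 (2020), 2083--2111.
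\bibitem[Y]{Y} H. Yamane, \emph{On defining relations of affine Lie superalgebras and affine quantized universal enveloping superalgebras}, Publ. RIMS 35 (1999), 321--390.
\end{thebibliography}
\end{document}
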